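\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\eps}{\epsilon}
\newcommand{\Le}{\mathscr L_\epsilon}
\newcommand{\Ls}{\mathscr L^{*}_\epsilon}
\newcommand{\M}{\mathcal M_0}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A short proof for the first metastable time scale]
{Metastability for parabolic equations with drift:\\
a short proof for the first time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\eps$ solve $\partial_t u_\eps=b\cdot\nabla u_\eps+\eps\Delta u_\eps$
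on $\R^d$ with a bounded continuous initial condition. Here
$b=-(\nabla U+\ell)$, $U$ is a Morse function, and $\ell$ has zero
divergence and is tangent to the level sets of $U$. Landim, Lee and Seo
proved that, in the time scale set by the shallowest well of $U$, $u_\eps$
converges to the solution of the backward equation of an explicit Markov
chain on the local minima, and that no transition is seen in shorter time
scales. We give a short proof of this theorem under the same hypotheses.
The equation is integrated against one smooth explicit function per well,
and the resulting system is closed by comparing two trajectories driven by
the same noise. Only textbook results are used.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the long-time behavior, as $\eps\to0$, of the
solution of
\begin{equation}\label{pde}
\partial_t u_\eps=\Le u_\eps\,,\qquad u_\eps(0,\cdot)=u_0\,,\qquad
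\text{where}\quad \Le=b\cdot\nabla+\eps\Delta
\end{equation}
and $u_0\colon\R^d\to\R$ is bounded and continuous. The drift has the form
\begin{equation}\label{drift}
b=-(\nabla U+\ell)\,,\qquad \nabla\cdot\ell=0\,,\qquad \nabla U\cdot\ell=0\,,
\end{equation}
so that $e^{-U/\eps}dx$ is invariant, but in general not reversible, for
the diffusion generated by $\Le$.

\subsection*{The first time scale}
Let $\M$ be the set of local minima of $U$, and $\D(m)$ the domain of
attraction of $m\in\M$ for the flow of $b$. Landim, Lee and Seo
\cite[Theorem 2.1]{LLS1} identified a time scale $\theta_\eps$ and a Markov
semigroup $(p_t)$ on $\M$ with the following two properties. For
$x\in\D(m)$,
\begin{align}
\lim_{\eps\to0}u_\eps(t\theta_\eps,x)&=\sum_{m'\in\M}p_t(m,m')\,u_0(m')
&&\text{if } t>0\,,\label{lim1}\\
\lim_{\eps\to0}u_\eps(\varrho_\eps,x)&=u_0(m)
&&\text{if }\varrho_\eps\to\infty\text{ and }
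\varrho_\eps/\theta_\eps\to0\,.\label{lim2}
\end{align}
The wells may lie at different heights, may have several exits, and may
contain other critical points. Our purpose is to give a simpler proof of
\eqref{lim1} and \eqref{lim2} in this generality. The two other main
results of \cite{LLS1}, on the resolvent and on the finite-dimensional
distributions, follow in a few lines.

\subsection*{Comments on the proof}
The proof in \cite{LLS1} goes through a resolvent equation. The flatness of
its solution is derived from a total variation mixing estimate extending
\cite{BJ}, the exit estimates of \cite{FW} and \cite{Kif}, and capacity
bounds. Its values are identified by a computation taken from \cite{LS2}.
The criterion of \cite{LMS} then gives the convergence of a trace process,
and a further argument, based on \cite{LLM}, leads to fixed times.

We work with \eqref{pde} itself and use none of these results. There are
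two steps.

First, for each $m\in\M$ we build one smooth function $S$, independent of
$\eps$, whose sign separates the well of $m$ from the other wells. The test
function is a truncated error function of $S$. By the chain rule and one
Gaussian integral, the time derivative of the corresponding average of
$u_\eps$ is a sum over the gates of the well. Each gate contributes the
Eyring--Kramers rate times the difference of the averages of $u_\eps$ over
two small boxes, one on each side of the gate.

Second, these boxes are slightly farther than $\sqrt\eps$ from the gate.
During a time of order $\log^2(1/\eps)$, the noise is much smaller than
this distance and can be treated as a deterministic perturbation. A
trajectory started in a box thus follows a heteroclinic orbit to a minimum.
There it approaches the trajectory started at that minimum, and driven by
the same noise, to within any power of $\eps$. The crude bound
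$|\nabla u_\eps|\le C/\eps$ then shows that $u_\eps$ has nearly the same
value on the box and at the minimum.

Hence the averages solve the backward equation of the chain up to an error
$o(1)$. We never need to follow the diffusion over a time longer than
$\log^2(1/\eps)$, up to a factor two, and the critical points which are
neither minima nor gates need no analysis.

\subsection*{Background}
The behavior of $u_\eps$ between the critical scales is the subject of
\cite{FW,FK,IS}. All critical scales are treated in \cite{LLS2}. That
article relies on the resolvent approach, as do the later works
\cite{LMa,KL}. Sharp spectral results, set in the $L^2$ space of the Gibbs
measure, are in \cite{LM,BLM}. Mean transition times are computed by
potential theory in \cite{BEGK,LMaS,LS1} and, for two wells and without the
condition $\nabla\cdot\ell=0$, in \cite{Nec}.

Several of our ingredients are borrowed. Testing the parabolic equation
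directly is the method of Evans and Tabrizian \cite{ET} and of Seo and
Tabrizian \cite{ST}. They consider reversible equations with wells of equal
depth, and their test functions solve an elliptic equation. The error
function profile at a saddle is used in \cite{BEGK} and, in the
non-reversible case, in \cite{LMaS,LS1}. Pairing the profile of the adjoint
operator with a function which is flat on both sides of the saddle is the
idea of \cite{LS2,LLS1}. The smooth truncation of the profile is that of
the Gaussian quasimodes of \cite{LM,BLM}. Flatness in a domain of
attraction is known as leveling \cite{Day}, and the contraction of
trajectories with a common noise was exploited by Martinelli and Scoppola
\cite{MS}. What we add is the global function $S$, which removes all gluing
and boundary terms, the pathwise argument at the gates, and the observation
that these two steps suffice.

\subsection*{Organization}
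Section \ref{sec2} contains the hypotheses and the statements. The function
$S$ is constructed in Section \ref{sec3}, and the test function in Section
\ref{sec4}. Section \ref{sec5} proves the leveling estimate, and Section
\ref{sec6} concludes. The appendix contains the linear algebra.

\section{Model and Main Results}\label{sec2}

The hypotheses are those of \cite{LLS1}. The potential $U\in C^3(\R^d)$ has
finitely many critical points. They are non-degenerate, and at least two of
them are local minima. A critical point of index one is called a saddle
point. The field $\ell\in C^2(\R^d,\R^d)$ satisfies \eqref{drift}, and
\begin{equation}\label{growth}
\frac{U(x)}{|x|}\to\infty\,,\qquad \frac{x}{|x|}\cdot\nabla U(x)\to\infty\,,
\qquad |\nabla U(x)|-2\Delta U(x)\to\infty\qquad\text{as }|x|\to\infty\,.
\end{equation}
We need only two consequences of \eqref{growth}: the sublevel sets of $U$
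are bounded, and $\Le U=-|\nabla U|^2+\eps\Delta U$ is bounded above. In
particular, the solution of
\begin{equation}\label{sde}
X^x_t=x+\int_0^t b(X^x_a)\,da+\sqrt{2\eps}\,W_t
\end{equation}
does not explode. We use the same Brownian motion $W$ for all starting
points $x$. The solution of \eqref{pde} means the bounded classical one,
$u_\eps(t,x)=\E\,u_0(X^x_t)$.

An orbit is a non-constant solution of $\dot x=b(x)$, up to a time shift.
By \eqref{drift}, $\frac{d}{dt}U(x(t))=-|\nabla U(x(t))|^2$. The zeros of
$b$ are the critical points of $U$ (see Lemma \ref{lin}). Thus $U$
decreases strictly along orbits, and a bounded half-orbit accumulates only
at critical points.

\subsection*{Time scale and gates}
Let $\Theta(m,m')$ be the infimum, over continuous paths from $m$ to $m'$,
of the maximum of $U$ along the path. Set
\[
\Gamma(m)=\min_{m'\in\M\setminus\{m\}}\Theta(m,m')-U(m)\,,\qquad
d^{(1)}=\min_{m\in\M}\Gamma(m)>0\,,\qquad \theta_\eps=e^{d^{(1)}/\eps}\,.
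\]
A point $\sigma$ is a \emph{gate} of $m$ if $U(\sigma)=U(m)+\Gamma(m)$ and
some continuous path $z\colon[0,1]\to\R^d$ from $m$ to another local
minimum satisfies $z(1/2)=\sigma$ and $U(z(t))<U(\sigma)$ for $t\ne1/2$.
Let $\Sigma(m)$ be the set of gates of $m$ if $\Gamma(m)=d^{(1)}$, and the
empty set otherwise. Write $\sigma\curvearrowright m$ if some orbit tends
to $\sigma$ as $t\to-\infty$ and to $m$ as $t\to+\infty$. The last
hypothesis is that, for all $m\in\M$ and $\sigma\in\Sigma(m)$,
\begin{equation}\label{hyp}
\sigma\curvearrowright m\quad\text{and}\quad\sigma\curvearrowright m'
\quad\text{for some }m'\in\M\setminus\{m\}\,.
\end{equation}

\subsection*{Reduced model}
We show in Section \ref{sec3} that each $\sigma\in\Sigma(m)$ is a saddle
point, that $\nabla^2U(\sigma)+D\ell(\sigma)$ has a unique negative
eigenvalue $-\mu_\sigma$, and that exactly two orbits issue from $\sigma$.
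So $m'$ in \eqref{hyp} is unique. Once $m$ is fixed, we write
$m^+_\sigma=m$ and $m^-_\sigma=m'$. Let
\[
\nu(m)=\frac1{\sqrt{\det\nabla^2U(m)}}\,,\qquad
\omega(\sigma)=\frac{\mu_\sigma}{2\pi\sqrt{-\det\nabla^2U(\sigma)}}\,,
\]
and let $p_t=e^{t\mathfrak L_1}$, where
\begin{equation}\label{gen}
(\mathfrak L_1h)(m)=\frac1{\nu(m)}\sum_{\sigma\in\Sigma(m)}\omega(\sigma)\,
\big[\,h(m^-_\sigma)-h(m)\,\big]\,,\qquad h\colon\M\to\R\,.
\end{equation}
Grouping the gates according to $m^-_\sigma$ gives the generator of
\cite[Section 2]{LLS1}.

\begin{thm}\label{main}
Assume \eqref{drift}, \eqref{growth} and \eqref{hyp}, and let $u_0$ be
bounded and continuous. Let $m\in\M$, let $K\subset\D(m)$ be compact, let
$A>0$, and let $\varrho_\eps\to\infty$ with $\varrho_\eps\le A\theta_\eps$.
Then
\begin{equation}\label{unif}
\lim_{\eps\to0}\ \sup_{\varrho_\eps\le t\le A\theta_\eps}\ \sup_{x\in K}\,
\Big|\,u_\eps(t,x)-\sum_{m'\in\M}p_{t/\theta_\eps}(m,m')\,u_0(m')\,\Big|=0\,.
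\end{equation}
In particular, \eqref{lim1} and \eqref{lim2} hold.
\end{thm}

\subsection*{Resolvent and finite-dimensional distributions}
The next statement contains Theorems 2.2 and 10.1 of \cite{LLS1}. In the
first of these, $g$ is constant on a small neighborhood of each minimum and
vanishes elsewhere.

\begin{cor}\label{cor}
Under the same hypotheses, the following limits hold as $\eps\to0$,
uniformly for $x$ in compact subsets of $\D(m)$.
\begin{enumerate}
\item[(a)] Let $\lambda>0$, and let $g$ be bounded, measurable, and
continuous at the points of $\M$. The solution
$\phi_\eps(x)=\int_0^\infty e^{-\lambda t}\,\E\,g(X^x_{t\theta_\eps})\,dt$
of $(\lambda-\theta_\eps\Le)\phi_\eps=g$ converges to $f(m)$, where
$(\lambda-\mathfrak L_1)f=g$ on $\M$.
\item[(b)] For $0<t_1<\dots<t_n$ and bounded continuous $F_1,\dots,F_n$,
the expectation $\E\prod_jF_j(X^x_{t_j\theta_\eps})$ converges to
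$\E\prod_jF_j(Y_{t_j})$, where $Y$ is the chain with generator
$\mathfrak L_1$ started at $m$.
\end{enumerate}
\end{cor}

\subsection*{Tools and notation}
Besides Laplace's method and the inequalities of Doob and Gronwall, we use
three classical theorems.
\begin{enumerate}
\item[(T1)] \emph{Morse lemma} \cite[Chapter 6, \S1]{Hir}. Near a
non-degenerate critical point of a $C^3$ function, there are $C^1$
coordinates in which the function is a constant plus a non-degenerate
quadratic form of the same index.
\item[(T2)] \emph{Stable manifold theorem} \cite[\S2.7]{Per}. Suppose that
$b(\sigma)=0$, that $Db(\sigma)$ has a simple positive eigenvalue, and that
its other eigenvalues have negative real part. Then exactly two orbits
issue from $\sigma$, that is, tend to $\sigma$ as $t\to-\infty$.
\item[(T3)] \emph{Interior Schauder estimate} \cite[Chapter 3]{Fri}. If
$\partial_tv=\Delta v+\beta(x)\cdot\nabla v$ in $(-1,1)\times B(0,1)$ and
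$\|\beta\|_{C^1}\le M$, then $|\nabla v(0,0)|\le C(d,M)\sup|v|$.
\end{enumerate}
Throughout, $\eps$ is small, and $c$, $C$ are positive constants
independent of $\eps$ which may change from line to line. We fix a time and
a length,
\begin{equation}\label{scales}
T=\log^2(1/\eps)\,,\qquad \delta=\sqrt\eps\;T^2\,.
\end{equation}
Both $e^{-cT}$ and $e^{-c\delta^2/\eps}$ vanish faster than any power of
$\eps$. Finally, let $\Ls=(-\nabla U+\ell)\cdot\nabla+\eps\Delta$. Since
$\nabla\cdot(e^{-U/\eps}\ell)=0$,
\begin{equation}\label{ibp}
\int Q\,(\Le v)\,e^{-U/\eps}\,dx=\int v\,(\Ls Q)\,e^{-U/\eps}\,dx\,,
\qquad Q\in C^2_c(\R^d)\,,\ v\in C^2(\R^d)\,.
\end{equation}

\section{Wells and gates}\label{sec3}

The goal of this section is Proposition \ref{propS}, which extends a linear
coordinate at each gate of a well to a single function on $\R^d$.

\subsection*{Around a saddle point}
The coordinate is given by the next lemma. Its content is known (see
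\cite{LM,LS1}), and a proof is included in Appendix \ref{app}.

\begin{lem}\label{lin}
Let $\sigma$ be a critical point of $U$, and let $\bH=\nabla^2U(\sigma)$,
$\bL=D\ell(\sigma)$. Then $\ell(\sigma)=0$ and $\bH\bL$ is skew-symmetric.
If $\sigma$ is a saddle point, the following also hold.
\begin{enumerate}
\item[(a)] The matrix $\bH+\bL$ has a simple eigenvalue $-\mu_\sigma<0$,
and its other eigenvalues have positive real part. Exactly two orbits issue
from $\sigma$.
\item[(b)] There are affine coordinates
$(s,y)=(s_\sigma,y_\sigma)\in\R\times\R^{d-1}$, centered at $\sigma$, such
that
\begin{gather}
U-U(\sigma)=\tfrac12\big(|y|^2-s^2\big)+O(|x-\sigma|^3)\,,\qquad
dx=\frac{ds\,dy}{\sqrt{-\det\bH}}\,,\label{coord1}\\
|\nabla s|^2=\mu_\sigma\,,\qquad
\Ls s=\mu_\sigma s+O(|x-\sigma|^2)\,.\label{coord2}
\end{gather}
\end{enumerate}
\end{lem}

These relations are preserved if $s$ is replaced by $-s$. When $d=1$, the
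variable $y$ is absent.

\subsection*{A separating function}
Fix $m\in\M$ and let $H=U(m)+d^{(1)}$. Let $\W^+$ be the connected
component of $\{U<H\}$ containing $m$, and let $\W^-$ be the union of the
other components. Each component is bounded, open and path connected, and
$U=H$ on its boundary. Hence each one contains a local minimum. Moreover,
\begin{equation}\label{onemin}
\M\cap\overline{\W^+}=\{m\}\,.
\end{equation}
Indeed, a second minimum in $\W^+$ would give $\Gamma(m)<d^{(1)}$, and a
point of $\partial\W^+$ is a limit of points where $U$ is smaller.

\begin{prop}\label{propS}
The elements of $\Sigma(m)$ are saddle points of height $H$. For a suitable
choice of the signs of the coordinates $s_\sigma$, there exists
$S\in C^\infty(\R^d)$ such that
\begin{enumerate}
\item[(S1)] $S=s_\sigma$ near each $\sigma\in\Sigma(m)$, and $S=-1$ outside
a bounded set;
\item[(S2)] on $\{U\le H\}\setminus\Sigma(m)$, the function $S$ is positive
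at the points of $\overline{\W^+}$ and negative at all other points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=\overline{\W^+}\cap\overline{\W^-}$.

\emph{Step 1: the points of $\Sigma$.} Let $\sigma\in\Sigma$. Then
$U(\sigma)=H$, and $N\cap\{U<H\}$ is non-empty and disconnected for every
neighborhood $N$ of $\sigma$. By the implicit function theorem and (T1),
this excludes regular points and critical points of index different from
one. So $\sigma$ is a saddle point, and $\Sigma$ is finite.

By (T1), $\sigma$ has arbitrarily small open neighborhoods $N_\sigma$ such
that $N_\sigma\cap\{U<H\}$ has exactly two components. These must be
$N_\sigma\cap\W^+$ and $N_\sigma\cap\W^-$. By \eqref{coord1}, if $N_\sigma$
is small, then $s_\sigma$ takes both signs on $N_\sigma\cap\{U<H\}$, and
its only zero in $N_\sigma\cap\{U\le H\}$ is $\sigma$. We may therefore
choose the sign of $s_\sigma$ so that
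\begin{equation}\label{sign}
\pm s_\sigma>0\quad\text{on}\quad
\big(N_\sigma\cap\overline{\W^\pm}\big)\setminus\{\sigma\}\,.
\end{equation}
We take the sets $N_\sigma$ disjoint from each other and from $\M$.

\emph{Step 2: $\Sigma=\Sigma(m)$.} If $\sigma\in\Sigma$, a short segment of
the axis $\{y_\sigma=0\}$ passes from $\W^+$ to $\W^-$ through $\sigma$.
Extend it within $\W^+$ to $m$, and within $\W^-$ to a local minimum. On
the resulting path $U<H$ except at $\sigma$. Thus $\Gamma(m)=d^{(1)}$ and
$\sigma$ is a gate of $m$. Conversely, let $\sigma\in\Sigma(m)$. The path
in the definition of a gate lies in $\W^+$ for $t<1/2$ and, by
\eqref{onemin}, in $\W^-$ for $t>1/2$. Hence $\sigma\in\Sigma$.

\emph{Step 3: construction of $S$.} Let
$F=\overline{\W^-}\cup(\M\setminus\{m\})$. A point of height $H$ outside
the closure of $\{U<H\}$ is a local minimum, so
$\{U\le H\}\subset\overline{\W^+}\cup F$. By \eqref{onemin},
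$\overline{\W^+}\cap F=\Sigma$. Thus the open sets
\[
O_+=\{U<H+1\}\setminus F\,,\qquad O_-=\R^d\setminus\overline{\W^+}\,,\qquad
N_\sigma\quad(\sigma\in\Sigma)
\]
cover $\R^d$. Take a smooth partition of unity $\psi_+$, $\psi_-$,
$\psi_\sigma$ with supports in these sets, and let
\[
S=\psi_+-\psi_-+\sum_{\sigma\in\Sigma}\psi_\sigma\,s_\sigma\,.
\]
The only set of the cover containing $\sigma$ is $N_\sigma$, and the only
unbounded one is $O_-$. This gives (S1). Let
$x\in\{U\le H\}\setminus\Sigma$. If $x\in\overline{\W^+}$, then
$\psi_-(x)=0$, and $S(x)>0$ by \eqref{sign}. Otherwise $x\in F$, so
$\psi_+(x)=0$, and $S(x)<0$ by \eqref{sign}.
\end{proof}

An orbit issuing from $\sigma\in\Sigma(m)$, together with its end point, is
a connected subset of $\{U<H\}$. By \eqref{hyp} and \eqref{onemin},
\begin{equation}\label{branch}
\text{of the two orbits issuing from $\sigma$, the one ending at
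$m^\pm_\sigma$ lies in $\W^\pm$.}
\end{equation}

\section{Test functions}\label{sec4}

The jump rates are computed in this section, in Proposition \ref{flux}. We
keep $m$, $H$ and $S$ as above.

Fix a smooth even function $\zeta$, non-increasing on $[0,\infty)$, equal
to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
\[
Q_\eps(x)=\frac1{Z_\eps}\int_{-\infty}^{S(x)}\zeta(a/\delta)\,
e^{-a^2/2\eps}\,da\,,\qquad
Z_\eps=\int_\R\zeta(a/\delta)\,e^{-a^2/2\eps}\,da
=[1+o(1)]\sqrt{2\pi\eps}\,.
\]
The function $Q_\eps$ is smooth and takes values in $[0,1]$. It equals $1$
on $\{S\ge2\delta\}$ and $0$ on $\{S\le-2\delta\}$, so its support is
compact. We normalize the Gibbs weight as
\[
G_\eps=(2\pi\eps)^{-d/2}\,e^{-[U-U(m)]/\eps}\,.
\]
In the coordinates of $\sigma\in\Sigma(m)$, consider the boxes
\[
\cR_\sigma=\{\,|s|\le2\delta,\ |y|\le\delta/2\,\}\,,\qquad
\cR^\pm_\sigma=\cR_\sigma\cap\{\pm s\ge\delta\}\,.
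\]

\begin{prop}\label{flux}
\begin{enumerate}
\item[(a)] If $g$ is bounded, measurable and continuous at $m$, then
$\int g\,Q_\eps G_\eps\,dx\to\nu(m)\,g(m)$.
\item[(b)] There are probability densities $\gamma^\pm_\sigma$, depending
on $\eps$ and supported in $\cR^\pm_\sigma$, such that
\[
\lim_{\eps\to0}\ \Big\|\,\theta_\eps\,G_\eps\,\Ls Q_\eps
-\sum_{\sigma\in\Sigma(m)}\omega(\sigma)\,
(\gamma^-_\sigma-\gamma^+_\sigma)\,\Big\|_{L^1(\R^d)}=0\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{onemin}, $m$ is the only minimizer of $U$ on
$\overline{\W^+}$. By (S2), $S(m)>0$, and $S<0$ on the compact set
$\{U\le U(m)\}\setminus\{m\}$. Hence, for some $a\in(0,1)$, $m$ is the only
minimizer of $U$ on the compact set $\{S\ge-a\}$. For small $\eps$, the
function $Q_\eps$ vanishes outside this set and equals $1$ on a fixed
neighborhood of $m$. Laplace's method gives (a).

(b) Let $V=U-H+S^2/2$. By the chain rule,
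\begin{equation}\label{chain}
\theta_\eps G_\eps\Ls Q_\eps
=\frac{e^{-V/\eps}}{(2\pi\eps)^{d/2}Z_\eps}\,
\Big\{\zeta(S/\delta)\,\big(\Ls S-S\,|\nabla S|^2\big)
+\frac\eps\delta\,\zeta'(S/\delta)\,|\nabla S|^2\Big\}\,.
\end{equation}
The expression in braces is uniformly bounded. It vanishes outside
$\{|S|\le2\delta\}$, which lies in a fixed bounded set.

We claim that $V\ge\delta^2/16$ on
$\{|S|\le2\delta\}\setminus\bigcup_\sigma\cR_\sigma$. Fix $r>0$ small. In
$B(\sigma,r)$, by (S1) and \eqref{coord1},
\begin{equation}\label{V}
V=\tfrac12|y|^2+O(|x-\sigma|^3)\,.
\end{equation}
At a point of this ball with $|s|\le2\delta$ and $|y|>\delta/2$, we have
$|x-\sigma|\le C|y|$. Hence $V\ge(\frac12-Cr)|y|^2\ge\delta^2/16$. Next, by
(S2), $U>H$ on the compact set
$\{S=0\}\setminus\bigcup_\sigma B(\sigma,r)$. By compactness, $V\ge c$ on
$\{|S|\le2\delta\}\setminus\bigcup_\sigma B(\sigma,r)$ for small $\eps$.
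This proves the claim. So the $L^1$ norm of \eqref{chain} outside the boxes
$\cR_\sigma$ is at most $C\eps^{-(d+1)/2}e^{-\delta^2/16\eps}=o(1)$.

On $\cR_\sigma$, by \eqref{coord2}, $\Ls S-S|\nabla S|^2=O(\delta^2)$. The
box has volume $O(\delta^d)$, so the first term of \eqref{chain} has $L^1$
norm at most
\[
C\,\eps^{-(d+1)/2}\,\delta^{d+2}=C\sqrt\eps\;T^{2d+4}=o(1)\,.
\]
For the second term, use \eqref{V}, the limit $\delta^3/\eps\to0$, the
identity $|\nabla S|^2=\mu_\sigma$, and the volume element in
\eqref{coord1}. Uniformly on $\cR_\sigma$, this term times $dx$ equals
\[
[1+o(1)]\;\omega(\sigma)\;\frac{\zeta'(s/\delta)}{\delta}\,ds\;
\frac{e^{-|y|^2/2\eps}}{(2\pi\eps)^{(d-1)/2}}\,dy\,.
\]
The Gaussian factor has mass $1-o(1)$ on $\{|y|\le\delta/2\}$. The function
$\delta^{-1}\zeta'(s/\delta)$ is a probability density on
$[-2\delta,-\delta]$ minus a probability density on $[\delta,2\delta]$.
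Thus (b) holds with $\gamma^\pm_\sigma$ proportional to
$|\zeta'(s/\delta)|\,e^{-|y|^2/2\eps}$ on $\cR^\pm_\sigma$.
\end{proof}

\section{Leveling}\label{sec5}

In this section we show that $u_\eps$ is nearly constant on each of the
sets which carry the mass in Proposition \ref{flux}.

\begin{prop}\label{level}
Let $m\in\M$, let $K\subset\D(m)$ be compact, and let $\sigma\in\Sigma(m)$.
As $\eps\to0$,
\[
\sup_{t\ge2T}\ \sup_{x\in K}\,|u_\eps(t,x)-u_\eps(t,m)|\to0\,,\qquad
\sup_{t\ge2T}\ \sup_{x\in\cR^\pm_\sigma}
|u_\eps(t,x)-u_\eps(t,m^\pm_\sigma)|\to0\,.
\]
The first limit also holds when $\Sigma(m)$ is empty.
\end{prop}

The proof rests on two deterministic lemmas. Let $w\colon[0,2T]\to\R^d$ be
continuous, with
\begin{equation}\label{small}
\sup_{0\le t\le2T}|w(t)|\le\delta/T\,.
\end{equation}
A \emph{$w$-path} is a solution on $[0,2T]$ of $\dot z(t)=b(z(t)+w(t))$.
All estimates below are uniform over the functions $w$ satisfying
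\eqref{small}.

\subsection*{In a domain of attraction}

\begin{lem}\label{contract}
Let $m\in\M$ and let $K\subset\D(m)$ be compact. Let $z$ and $z_m$ be
$w$-paths such that $z_m(0)=m$ and $z(\tau)\in K$ for some $\tau\le T/2$.
Then, for small $\eps$ and $\tau\le t\le2T$,
\[
|z(t)-m|\le Ce^{-c(t-\tau)}+C\delta\,,\qquad
|z(t)-z_m(t)|\le Ce^{-c(t-\tau)}\,.
\]
\end{lem}

\begin{proof}
Let $\bH=\nabla^2U(m)$, $\|h\|^2=h\cdot\bH h$, and
$E_r=\{x:\|x-m\|\le r\}$. By Lemma \ref{lin},
$\bH h\cdot Db(m)h=-|\bH h|^2$. As $Db$ is continuous, there is $r>0$ such
that
\[
\bH(x-x')\cdot\big(b(x)-b(x')\big)\le-c\,\|x-x'\|^2\,,\qquad
x,x'\in E_{2r}\,.
\]
Apply this to the pairs $(z+w,m+w)$ and $(z+w,z_m+w)$, and note that
$|b(m+w)|\le C\delta$. While the paths involved are in $E_r$, we get
\begin{equation}\label{gron}
\frac d{dt}\|z-m\|^2\le-c\,\|z-m\|^2+C\delta^2\,,\qquad
\frac d{dt}\|z-z_m\|^2\le-c\,\|z-z_m\|^2\,.
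\end{equation}
By the first inequality, for small $\eps$ no $w$-path can leave $E_r$. In
particular, $z_m$ stays in $E_r$. In the same way, the flow of $b$
preserves $E_{r/2}$ and contracts it to $m$. Hence $\D(m)$ is open and, by
compactness, the flow maps $K$ into $E_{r/2}$ at some fixed time $t_0$. By
Gronwall's inequality, $z$ stays within $C\delta$ of the unperturbed
solution during $[\tau,\tau+t_0]$, so $z(\tau+t_0)\in E_r$. It remains to
integrate \eqref{gron} from time $\tau+t_0$.
\end{proof}

\subsection*{Leaving a gate}

\begin{lem}\label{leave}
Let $\sigma\in\Sigma(m)$. For each sign, there is a compact set
$K\subset\D(m^\pm_\sigma)$ such that, for small $\eps$, every $w$-path
starting in $\cR^\pm_\sigma$ visits $K$ by time $T/2$.
\end{lem}

\begin{proof}
Since $\sigma$ is non-degenerate, there is a closed ball $B$ centered at
$\sigma$, containing no other critical point, on which
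$|\nabla U|^2\ge c\,(H-U)$. By \eqref{coord1} and \eqref{sign}, we have
$H-U(z(0))\ge\delta^2/4$ and $z(0)\in\W^\pm$. As long as $z\in B$ and
$H-U(z)\ge\delta^2/4$, we have $|\nabla U(z)|\ge c\delta\ge cT|w|$, and
therefore
\[
\frac d{dt}\big[H-U(z)\big]\ \ge\ |\nabla U(z)|^2-C\,|w|\,|\nabla U(z)|
\ \ge\ \tfrac12|\nabla U(z)|^2\ \ge\ c\,\big[H-U(z)\big]\,.
\]
So $z$ first reaches $\partial B$ at a time
$\tau\le C\log(1/\delta)\le T/2$. Until then it stays in $\{U<H\}$, and
hence in $\W^\pm$.

Let $K_0$ be the compact set of all accumulation points, as $\eps\to0$, of
the exit points $z(\tau)$ of such paths. It suffices to show that
$K_0\subset\D(m^\pm_\sigma)$, since we may then take for $K$ a compact
neighborhood of $K_0$ in this open set.

Let $q=\lim z_n(\tau_n)$, where $\eps_n\to0$. We have $z_n(0)\to\sigma$,
$b(\sigma)=0$, and $w_n\to0$ uniformly. By Gronwall's inequality,
$\tau_n\to\infty$, and the paths $z_n(\tau_n+\cdot)$ converge, locally
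uniformly on $(-\infty,0]$, to the backward orbit of $q$. This half-orbit
thus stays in $B\cap\overline{\W^\pm}$. As $\sigma$ is the only critical
point in $B$, the orbit of $q$ issues from $\sigma$. In particular
$U(q)<H$, so $q\in\W^\pm$. By \eqref{branch}, this orbit ends at
$m^\pm_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $w=\sqrt{2\eps}\,W$, and let $\Omega_\eps$ be the event \eqref{small}.
By Doob's inequality,
\begin{equation}\label{doob}
\mathbb P[\Omega_\eps^c]\le\frac{2\,\E|W_{2T}|^2}{T^2}=\frac{4d}{T}\to0\,.
\end{equation}
By \eqref{sde}, on $\Omega_\eps$ the process $X^x-w$ is a $w$-path starting
at $x$.

For $t\ge1$, the function $v(a,h)=u_\eps(t+\eps a,x+\eps h)$ solves
$\partial_av=\Delta v+b(x+\eps h)\cdot\nabla v$ and is bounded by
$\|u_0\|_\infty$. By (T3),
\begin{equation}\label{grad}
|\nabla u_\eps(t,x)|\le C/\eps\qquad
\text{for $t\ge1$ and $x$ in a fixed ball.}
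\end{equation}

Let $x\in K$ and $n=m$, or let $x\in\cR^\pm_\sigma$ and $n=m^\pm_\sigma$.
Apply Lemma \ref{contract} at the minimum $n$, with $\tau=0$ in the first
case and with the time given by Lemma \ref{leave} in the second. On
$\Omega_\eps$, the points $X^x_T$ and $X^n_T$ lie in a fixed ball, and
$|X^x_T-X^n_T|\le Ce^{-cT}$. By the Markov property and \eqref{grad}, for
$t\ge2T$,
\begin{align*}
|u_\eps(t,x)-u_\eps(t,n)|
&\le\E\,\big|u_\eps(t-T,X^x_T)-u_\eps(t-T,X^n_T)\big|\\
&\le C\eps^{-1}e^{-cT}+2\,\|u_0\|_\infty\,\mathbb P[\Omega_\eps^c]\,.
\end{align*}
The right-hand side does not depend on $t$ or $x$, and it tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

For $m\in\M$, let $\pi^m_\eps$ be the probability measure proportional to
$Q_\eps G_\eps\,dx$, where $Q_\eps$ and $G_\eps$ are the functions attached
to $m$ in Section \ref{sec4}. Set
\[
f_\eps(t,m)=\int u_\eps(t\theta_\eps,x)\,\pi^m_\eps(dx)\,,\qquad t\ge0\,.
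\]
By Proposition \ref{flux}(a), $f_\eps(0,m)\to u_0(m)$, and the
$\pi^m_\eps$-measure of any fixed ball centered at $m$ tends to $1$. Hence,
by Proposition \ref{level},
\begin{equation}\label{avg}
f_\eps(t,m)=u_\eps(t\theta_\eps,m)+o(1)\qquad
\text{uniformly in }t\ge2T/\theta_\eps\,.
\end{equation}
By \eqref{pde}, \eqref{ibp} and Proposition \ref{flux}, uniformly in $t>0$,
\begin{align*}
\partial_tf_\eps(t,m)
&=\frac{\int u_\eps(t\theta_\eps,x)\;\theta_\eps G_\eps\Ls Q_\eps\,dx}
{\int Q_\eps G_\eps\,dx}\\
&=\frac1{\nu(m)}\sum_{\sigma\in\Sigma(m)}\omega(\sigma)
\int u_\eps(t\theta_\eps,x)\,(\gamma^-_\sigma-\gamma^+_\sigma)\,dx+o(1)\,.
\end{align*}
In particular, $R_\eps=\partial_tf_\eps-\mathfrak L_1f_\eps$ is uniformly
bounded. For $t\ge2T/\theta_\eps$, by Proposition \ref{level} and
\eqref{avg}, the last integral equals
$f_\eps(t,m^-_\sigma)-f_\eps(t,m)+o(1)$. In view of \eqref{gen},
$R_\eps\to0$ uniformly in $t\ge2T/\theta_\eps$. Since $T/\theta_\eps\to0$,
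Duhamel's formula gives
\[
f_\eps(t,\cdot)=p_tf_\eps(0,\cdot)+\int_0^tp_{t-a}R_\eps(a,\cdot)\,da
=p_tu_0+o(1)\qquad\text{uniformly in }0\le t\le A\,.
\]
Together with \eqref{avg} and Proposition \ref{level}, this proves
\eqref{unif} for times in $[2T,A\theta_\eps]$.

It remains to treat the times $t\in[\varrho_\eps,2T]$, if there are any. By
Lemma \ref{contract} with $\tau=0$, on $\Omega_\eps$ we have
$|X^x_t-m|\le Ce^{-c\varrho_\eps}+C\delta$ for $x\in K$. By \eqref{doob}
and the continuity of $u_0$, $u_\eps(t,x)\to u_0(m)$ uniformly for these
$t$ and $x$. For the same times, $p_{t/\theta_\eps}$ tends uniformly to the
identity. This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $x_\eps$ be any points in a compact subset of $\D(m)$, and let $t>0$.
By Theorem \ref{main}, the law of $X^{x_\eps}_{t\theta_\eps}$ converges
weakly to $p_t(m,\cdot)$. Since $g$ is continuous at the points of $\M$,
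$\E\,g(X^{x_\eps}_{t\theta_\eps})\to(p_tg)(m)$. Assertion (a) follows by
dominated convergence.

We prove (b) by induction on $n$, the case $n=1$ being Theorem \ref{main}.
By the Markov property, the expectation equals
$\E\,(F_1h_\eps)(X^{x_\eps}_{t_1\theta_\eps})$, where
$h_\eps(x)=\E\prod_{j\ge2}F_j(X^x_{(t_j-t_1)\theta_\eps})$. The functions
$h_\eps$ are uniformly bounded. By induction, they converge uniformly near
each $m'\in\M$ to the corresponding expectation $h(m')$ for the chain
started at $m'$. The limit is therefore
$\sum_{m'}p_{t_1}(m,m')F_1(m')h(m')$, as required.
\end{proof}

\appendix

\section{Linearization at a critical point}\label{app}

\begin{proof}[Proof of Lemma \ref{lin}]
Expand the identity $\nabla U\cdot\ell=0$ at $\sigma+h$. The first order
gives $\bH h\cdot\ell(\sigma)=0$ for all $h$, so $\ell(\sigma)=0$. The
second order then gives $\bH h\cdot\bL h=0$, so $\bH\bL$ is skew-symmetric.
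Suppose from now on that $\sigma$ is a saddle point.

(a) Let $(\bH+a\bL)v=i\beta v$, with $a,\beta\in\R$ and $v\in\mathbb C^d$.
Multiplying on the left by $\bar v^{\mathsf T}\bH$ and taking real parts
gives $|\bH v|^2=0$, so $v=0$. Thus no eigenvalue of $\bH+a\bL$ meets the
imaginary axis as $a$ goes from $0$ to $1$. Like $\bH$, the matrix
$\bH+\bL$ therefore has exactly one eigenvalue with negative real part,
counted with multiplicity, and this eigenvalue must be real. Since
$Db(\sigma)=-(\bH+\bL)$, the assertion on orbits is (T2).

(b) Let $e$ be a real eigenvector of $\bH+\bL$ for $-\mu_\sigma$, and let
$\xi=-\bH e$. Then
\[
0<|\xi|^2=\bH e\cdot(\bH+\bL)e=-\mu_\sigma\,e\cdot\bH e\,.
\]
Normalize $e$ by $e\cdot\bH e=-1$, so that $|\xi|^2=\mu_\sigma$ and
$\xi\cdot e=1$. The hyperplane $\xi^\perp$ is the $\bH$-orthogonal
complement of $e$. As $\bH$ has index one, it is positive definite on
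$\xi^\perp$. Choose an $\bH$-orthonormal basis $e_1,\dots,e_{d-1}$ of
$\xi^\perp$, and define the coordinates by
\[
x=\sigma+s\,e+\sum_ky_k\,e_k\,,\qquad\text{so that}\quad
s=\xi\cdot(x-\sigma)\,.
\]
The matrix $\mathbb M$ with columns $e,e_1,\dots,e_{d-1}$ satisfies
$\mathbb M^{\mathsf T}\bH\,\mathbb M=\operatorname{diag}(-1,1,\dots,1)$.
This gives both parts of \eqref{coord1}. Finally, $\nabla s=\xi$ and
$\Ls s=-\xi\cdot(\bH-\bL)(x-\sigma)+O(|x-\sigma|^2)$. By skew-symmetry,
\[
-(\bH-\bL)^{\mathsf T}\xi=(\bH^2-\bL^{\mathsf T}\bH)\,e
=\bH(\bH+\bL)\,e=\mu_\sigma\,\xi\,,
\]
which proves \eqref{coord2}.
\end{proof}

\end{document}
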